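\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{How Likely Are Random Subsets to Decompose a Finite Group?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ and $B$ each consist of $k$ random elements of a group $G$ of order $n$. Yadin located the threshold for the event $AB\cup BA=G$. We determine the probability of this event, for all $G$ and $k$, up to an error $O((\log n/n)^{1/4})$. It is $e^{-\Lambda}$, where $\Lambda$ is explicit in terms of $k$ and the sizes of the conjugacy classes. Inside the transition window the number of missed elements is Poisson up to an error $O(n^{-1/4})$, and this rate is best possible. The Poisson law extends, with a polynomially small error, to any fixed number of random sets multiplied in any prescribed orders. It also extends to $AA$, to $AAA$, and to balls of radius two and three in random Cayley graphs. In particular, the threshold that Yadin proposed for $AA=G$ is correct for all groups. Its analogue holds for three factors and fails for four.
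\end{abstract}

\section{Introduction}

A pair of subsets $A,B$ of a finite group $G$ \emph{decomposes} $G$ if $AB\cup BA=G$. By a theorem of Kozma and Lev \cite{KL}, a group of order $n$ can be decomposed by sets of size $O(\sqrt n)$. Yadin \cite{Y} studied how large the sets must be if they are random.

Throughout, $|G|=n\ge3$. A \emph{$k$-sample} is the set of values of $k\ge1$ independent uniform elements of $G$. For independent $k$-samples $A,B$ put $P(G,k)=\Pr[AB\cup BA=G]$. Write $m(x)$ for the size of the conjugacy class of $x$, and let
\begin{equation}\label{eq:Lambda}
\Lambda_G(t)=\sum_{x\in G}\exp\Big(-t\Big(2-\frac1{m(x)}\Big)\Big).
\end{equation}
Yadin's invariant $\Theta(G)$ is the solution of $\Lambda_G(\Theta\log n)=1$. The main theorem of \cite{Y} says that $P(G,k)$ passes from $o(1)$ to $1-o(1)$ between $k=(1\pm\eps)\sqrt{\Theta(G)n\log n}$. That paper asks what happens inside the transition window, and how large $AB\cup BA$ is there. Our first theorem answers both questions. We write $\Po(\Lambda)$ for the Poisson law of mean $\Lambda$ and $\dtv$ for total variation distance.

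\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $G$ and $k$, with $U=n-|AB\cup BA|$ and $\Lambda=\Lambda_G(k^2/n)$,
\begin{equation}\label{eq:sharp}
\big|\Pr[U=0]-e^{-\Lambda}\big|\le C\Big(\frac{\log n}{n}\Big)^{1/4},
\qquad
\dtv(U,\Po(\Lambda))\le C(1+\Lambda)n^{-1/4}.
\end{equation}
The rate $n^{-1/4}$ is attained: for some $c>0$ there is a sequence of pairs $(G,k)$ with $n\to\infty$, $c\le\Lambda\le C$ and $P(G,k)-e^{-\Lambda}\ge cn^{-1/4}$.
\end{thm}

Consequently, along any sequence of groups with $n\to\infty$, we have $P(G,k)\to1$ if and only if $k^2/n-\Theta(G)\log n\to+\infty$, and $P(G,k)\to0$ if and only if this difference tends to $-\infty$. The profile in between need not be a Gumbel law (Section \ref{sec:remarks}).

We next allow more factors. Fix $d\ge2$, and let $W$ be a nonempty set of words of the form $z_{\pi(1)}^{\pm1}\cdots z_{\pi(d)}^{\pm1}$ with $\pi\in S_d$. We always assume that $W$ is either \emph{positive} (no inverses occur) or \emph{symmetric} (closed under inversion). In the positive case let $\Omega=G$. In the symmetric case let $\Omega$ contain one element of each set $\{x,x^{-1}\}$. For independent uniform $g_1,\dots,g_d\in G$ put
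\begin{equation}\label{eq:lambda}
R=\{w(g_1,\dots,g_d):w\in W\},\qquad
\lambda(x)=n\Pr[x\in R],\qquad
\Lambda_{G,W}(t)=\sum_{x\in\Omega}e^{-t\lambda(x)}.
\end{equation}
Define $\Theta_W(G)$ by $\Lambda_{G,W}(\Theta_W(G)\log n)=1$. When $W$ consists of all $d!$ positive words we write $\Theta_d(G)$. We will see that $\Theta_2=\Theta$.

\begin{thm}\label{thm:words}
Let $A_1,\dots,A_d$ be independent $k$-samples. Let $U$ count the elements of $\Omega$ outside $\bigcup_{w\in W}w(A_1,\dots,A_d)$, and let $\Lambda=\Lambda_{G,W}(k^d/n)$. Then
\begin{equation}\label{eq:poly}
\big|\Pr[U=0]-e^{-\Lambda}\big|\le Cn^{-c},
\qquad
\dtv(U,\Po(\Lambda))\le C(1+\Lambda)n^{-c},
\end{equation}
where $C,c>0$ depend only on $d$. In particular, the event that this union is $G$ has a sharp threshold at $k=(\Theta_W(G)n\log n)^{1/d}$.
\end{thm}

When all factors come from one set, powers of a single element contribute an extra term. Let $Q(g)=\{g^d\}$ in the positive case and $Q(g)=\{g^j:|j|\le d\}$ in the symmetric case. Put $r(x)=|\{g:x\in Q(g)\}|$ and
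\begin{equation}\label{eq:star}
\Lambda^*(k)=\sum_{x\in\Omega}\exp\Big(-\binom kd\frac{\lambda(x)}n-\frac{k\,r(x)}n\Big).
\end{equation}

\begin{thm}\label{thm:one}
Let $d\in\{2,3\}$ and let $A$ be a $k$-sample. Either let $W$ consist of all $d!$ positive words and put $V=A^d$, or let $W$ consist of all $2^dd!$ words and put $V=(A\cup A^{-1}\cup\{1\})^d$. Then \eqref{eq:poly} holds with $U=|\Omega\setminus V|$ and $\Lambda=\Lambda^*(k)$. For $V=AA$ the bounds \eqref{eq:sharp} hold.
\end{thm}

\begin{cor}\label{cor:AA}
Let $d\in\{2,3\}$, let $0<\eps<1$, and put $K=(d!\,\Theta_d(G)n\log n)^{1/d}$. Along any sequence of groups with $n\to\infty$, the probability that a $k$-sample satisfies $A^d=G$ tends to $1$ if $k\ge(1+\eps)K$, and to $0$ if $k\le(1-\eps)K$. For $d=4$ this statement is false.
\end{cor}

The case $d=2$ of the corollary is an open problem of \cite{Y}. A phase transition for $AA=G$ is announced there under the assumption $\Theta(G)\ge\frac12+\frac{\log\log n}{\log n}$.

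In the symmetric case of Theorem \ref{thm:one}, $U=0$ means that the Cayley graph of $A$ has diameter at most $d$. This event has been studied for sets whose elements are included independently. Christofides and Markstr\"om \cite{CM1,CM2} found the threshold for diameter two to first order in every group, and the criterion in \cite[Theorem 2.1]{CM2} already uses a sum of the form \eqref{eq:star}. With Savvidou \cite{CMS} they found the extreme values of the threshold constant for larger $d$. Zhi \cite{Z} obtained Poisson and Gumbel limits for every fixed $d$ in abelian groups of odd order. Theorem \ref{thm:one} is limited to $d\le3$, but gives the law inside the window for all groups. For additive bases of intervals of integers, Poisson approximation was used in \cite{GLLT}.

The main difficulty is that in a nonabelian group two elements may tend to be missed together. This also affects the second moment argument of \cite{Y}. The graph $\Gamma_{x,y}$ used there has no edge between the indicators of $x\in\{a_ib_j,b_ja_i\}$ and $y\in\{a_ib_j,b_ja_i\}$, although they are dependent. For a noncentral rotation and its inverse in a dihedral group, the resulting estimate is off by a factor of about $e^{k^2/n}$. Our proofs do not use the results of \cite{Y}, and they confirm its main theorem.

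We control these correlations by showing that, given $y\in R$, any other element of $\Omega$ stays outside $R$ with probability bounded below (Lemma \ref{lem:sep}). As in \cite{Y}, upper bounds come from Suen's inequality. The Poisson law comes from the Stein--Chen method, with a coupling built from one round of resampling. The idea of resampling the variables of violated constraints is taken from Moser and Tardos \cite{MT} and Guo, Jerrum and Liu \cite{GJL}.

From now on $C,c>0$ and all implicit constants depend only on $d$, and may change from line to line. By enlarging $C$ we may assume that $n$ is large.

\section{A Family of Group Invariants}

Write $M=|W|$. Each word of $W$ takes a uniform value, even when all but one of its variables are fixed. Hence $1\le\lambda(x)\le M$. The function $\Lambda_{G,W}$ decreases strictly on $[0,\infty)$ from $|\Omega|\ge2$ to $0$, so $\Theta_W(G)$ is well defined. Part 4 of the next proposition settles another open problem of \cite{Y}.

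\begin{prop}\label{prop:theta}
Let $T=\Theta_W(G)\log n$.
\begin{enumerate}
\item We have $M^{-1}\log|\Omega|\le T\le\log n$, and for $s\ge0$,
$$e^{-Ms}\le\Lambda_{G,W}(T+s)\le e^{-s},\qquad e^{s}\le\Lambda_{G,W}(T-s)\le e^{Ms}.$$
\item Let $W=\{z_1z_2,z_2z_1\}$. Then $R$ lies in a single conjugacy class, and $\lambda(x)=2-1/m(x)$. If $x\ne y$ are conjugate, then $n\Pr[x,y\in R]=2/m(x)$.
\item If $W$ consists of all positive words, there is $\rho$ with $\rho\le\lambda(x)\le d\rho$ for all $x$.
\item If $W$ is positive and $H$ is a finite abelian group, then $\Theta_W(H\times G)\ge\Theta_W(G)$.
\item Let $G$ be the Heisenberg group over $\F_q$, with $q$ a power of $2$, and let $W$ consist of all positive words with $d=4$. Then $\Theta_4(G)\ge1/18$, and $\lambda(x)=24-O(1/q)$ for noncentral $x$.
\end{enumerate}
\end{prop}

\begin{proof}
1. These bounds follow from $1\le\lambda\le M$ and $\Lambda_{G,W}(T)=1$.

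2. Given $g_1g_2=x$, the element $g_2g_1=g_1^{-1}xg_1$ is uniform in the class of $x$. All three claims follow.

3. The values of the words ending in $z_j$ form a set $R_jg_j$, where $R_j$ is independent of $g_j$. Thus $n\Pr[x\in R_jg_j]=\E|R_j|$. This number depends on neither $x$ nor $j$; call it $\rho$. Now use $R=\bigcup_jR_jg_j$.

4. All words have the same $H$-coordinate, which is uniform and independent of the $G$-coordinates. So $\Lambda_{H\times G,W}=|H|\Lambda_{G,W}$. The function $\psi=\log\Lambda_{G,W}$ is convex, with $\psi(0)=\log n$ and $\psi(T)=0$. Hence $\psi(T+s)\ge-s/\Theta_W(G)$ for $s\ge0$. Taking $s=\Theta_W(G)\log|H|$ gives $\Lambda_{H\times G,W}(\Theta_W(G)\log|H\times G|)\ge1$.

5. Here $G=\F_q^3$, with
$$(\alpha,\beta,\gamma)(\alpha',\beta',\gamma')=(\alpha+\alpha',\beta+\beta',\gamma+\gamma'+\alpha\beta').$$
The center is $\{\alpha=\beta=0\}$ and has order $q=n^{1/3}$. A word takes a central value $x$ exactly when its cyclic shifts do, so $\lambda(x)\le6$ for such $x$. Thus $qe^{-6T}\le1$, which gives $\Theta_4(G)\ge1/18$.

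Let $x$ be noncentral, and let $u\ne0$ be its image in $\F_q^2$. Take distinct $w,w'\in W$ and condition on $w(g)=x$. The vectors $v_i=(\alpha_i,\beta_i)$ are then uniform on the affine space $\sum v_i=u$. The equation $w'(g)=x$ reads $\sum(\alpha_i\beta_j+\alpha_j\beta_i)=0$, where the sum is over the pairs $\{i,j\}$ that $w$ and $w'$ order differently. This polynomial does not vanish on the whole affine space: for one such pair take $v_i$ linearly independent of $u$, take $v_j=u+v_i$, and let the other two vectors be $0$. By the Schwartz--Zippel bound it vanishes with probability at most $2/q$. So $\lambda(x)\ge24-\binom{24}2\cdot2/q$.
\end{proof}

\section{Suen's Inequality and Stein's Equation}

A graph on a family of events is a \emph{dependency graph} if any two disjoint subfamilies with no edge between them are independent. We use Janson's version \cite[Theorem 2]{J} of Suen's inequality.

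\begin{thm}\label{thm:suen}
Let $E_1,\dots,E_N$ be events with a dependency graph. Let $\Delta$ be the sum of $\Pr[E_i\cap E_j]$ over its edges, and let $b=\max_i\sum_{j\sim i}\Pr[E_j]$. Then
$$\Pr[\text{no $E_i$ occurs}]\le\exp\Big(-\sum_i\Pr[E_i]+\Delta e^{2b}\Big).$$
\end{thm}

We also use the following fact \cite[Lemma 1.1.1]{BHJ}. For $\nu>0$ and a set $Z$ of nonnegative integers, there is a function $\varphi$ with $\|\varphi\|_\infty\le2\min(1,\nu^{-1/2})$ such that
\begin{equation}\label{eq:stein}
\nu\varphi(j+1)-j\varphi(j)=\mathbf 1_Z(j)-\Po(\nu)(Z)\qquad(j\ge0).
\end{equation}
For $Z=\{0\}$, integration by parts shows that the solution is
\begin{equation}\label{eq:phi}
\varphi(j)=\int_0^1u^{j-1}e^{-\nu u}\,du\qquad(j\ge1).
\end{equation}
This function is positive, decreasing, and at most $\min(1,1/\nu)$. Finally, recall that $\dtv(\Po(\nu),\Po(\nu'))\le|\nu-\nu'|$.

\section{Preliminaries}

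\subsection{Resampling}

No group structure is used in this subsection.

\begin{dfn}
A \emph{covering scheme} for a finite set $\Omega_0$ consists of:
\begin{itemize}
\item a finite family $\xi=(\xi_i)_{i\in I}$ of independent random variables with finite ranges;
\item a family of nonempty subsets of $I$ of size at most $d$, called \emph{blocks};
\item for each block $\sigma$, a set $R_\sigma(\xi)$ determined by $(\xi_i)_{i\in\sigma}$.
\end{itemize}
The \emph{missed set} is $S=S(\xi)=\Omega_0\setminus\bigcup_\sigma R_\sigma(\xi)$. For $X\subseteq\Omega_0$ let $E_\sigma(X)$ be the event that $R_\sigma(\xi)$ meets $X$. Put $q_\sigma(X)=\Pr[E_\sigma(X)]$ and $\mu(X)=\sum_\sigma q_\sigma(X)$. The scheme is \emph{$\delta$-sparse} if, whenever $|X|\le3$, each of
\begin{equation}\label{eq:sparse}
\max_i\sum_{\sigma\ni i}q_\sigma(X),\qquad
\sum_{\sigma\cap\tau\ne\emptyset}q_\sigma(X)q_\tau(X),\qquad
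\sum_{\sigma\cap\tau\ne\emptyset,\ \sigma\ne\tau}\Pr[E_\sigma(X)\cap E_\tau(X)]
\end{equation}
is at most $\delta$.
\end{dfn}

Fix a $\delta$-sparse scheme, with $\delta$ smaller than a suitable constant. We write $\mu(x,y)$ for $\mu(\{x,y\})$, and so on. Put
$$p_x=e^{-\mu(x)},\quad \Lambda_0=\sum_{x\in\Omega_0}p_x,\quad
\eta_x=\sum_{y\ne x}\big(e^{\mu(x)-\mu(x,y)}-p_y\big),\quad \eta=\max_x\,(p_x+\eta_x).$$
The terms of $\eta_x$ are nonnegative because $\mu$ is subadditive. Let $\xi'$ be an independent copy of $\xi$. For $J\subseteq I$, let $\xi^J$ agree with $\xi'$ on $J$ and with $\xi$ elsewhere.

\begin{lem}\label{lem:upper}
Let $|X|\le3$, and let $F$ be an event determined by $(\xi_i,\xi'_i)_{i\in J}$, where $|J|\le2d$. Then
$$\Pr[F,\ X\subseteq S]\le(1+C\delta)\Pr[F]\,e^{-\mu(X)}.$$
\end{lem}

\begin{proof}
The family of events $E_\sigma(X)$ with $\sigma\cap J=\emptyset$ is independent of $F$, and its probabilities add up to at least $\mu(X)-2d\delta$. Joining intersecting blocks gives a dependency graph with $\Delta\le\delta$ and $b\le d\delta$. Apply Theorem \ref{thm:suen}.
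\end{proof}

\begin{lem}\label{lem:couple}
If $|X|\le3$, then $\Pr[X\subseteq S]=(1+O(\delta))e^{-\mu(X)}$. Moreover, for each $x\in\Omega_0$ one can couple $S$ with a set $S^x$, distributed as $S$ conditioned on $x\in S$, so that
$$\Pr[S\not\subseteq S^x]\le C\delta(1+\Lambda_0),\qquad
\Pr[S^x\ne S\cup\{x\}]\le C\big(\delta(1+\Lambda_0)+\eta_x\big).$$
\end{lem}

\begin{proof}
Let $\cM$ be the family of blocks $\sigma$ for which $E_\sigma(X)$ occurs, let $D$ be their union, and put $S'=S(\xi^D)$. Let $\cG$ be the event that the blocks of $\cM$ are pairwise disjoint and $X\subseteq S'$.

\emph{Step 1: the law of $S'$.} Fix a configuration $z$ and a family $\cM_0$ of pairwise disjoint blocks, with union $D_0$. If $\cM=\cM_0$ and $\xi^D=z$, then $E_\sigma(X)$ occurs for each $\sigma\in\cM_0$, $\xi'=z$ on $D_0$, and $\xi=z$ off $D_0$. These conditions are independent, and their joint probability is $\Pr[\xi=z]\prod_{\sigma\in\cM_0}q_\sigma(X)$. The sum of these products over $\cM_0$ is at most $\prod_\sigma(1+q_\sigma(X))\le e^{\mu(X)}$. Therefore, for every family $\cF$ of subsets of $\Omega_0$,
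\begin{equation}\label{eq:density}
\Pr[\cG,\ S'\in\cF]\le e^{\mu(X)}\,\Pr[S\in\cF,\ X\subseteq S].
\end{equation}

\emph{Step 2: a bad event.} For $Y\supseteq X$ with $|Y|\le3$, let $\cB(Y)$ be the union of the following events, over all intersecting blocks $\sigma,\tau$:
\begin{itemize}
\item[(a)] $E_\sigma(Y)\cap E_\tau(Y)$, where $\sigma\ne\tau$;
\item[(b)] $E_\sigma(Y)\cap\{R_\tau(\xi^J)\text{ meets }Y\}$, where $\sigma\cap\tau\subseteq J\subseteq\tau$ and $\sigma=\tau$ is allowed.
\end{itemize}
The two events intersected in (b) are independent, since $\tau\setminus J$ avoids $\sigma$. By \eqref{eq:sparse}, the probabilities of all the listed events add up to at most $(1+2^d)\delta$. Each involves at most $2d$ indices, so Lemma \ref{lem:upper} applies to it. Thus
\begin{equation}\label{eq:bad}
\Pr[\cB(Y)]\le C\delta,\qquad \Pr[\cB(Y),\ y\in S]\le C\delta p_y\quad(y\in\Omega_0).
\end{equation}

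We claim that outside $\cB(Y)$ the event $\cG$ holds and $Y\cap S\subseteq S'$. The blocks of $\cM$ are disjoint by (a). If a block $\tau$ meets $D$, then it meets some $\sigma\in\cM$, and (b) with $J=\tau\cap D$ shows that $R_\tau(\xi^D)$ avoids $Y$. If $\tau$ avoids $D$, then $R_\tau(\xi^D)=R_\tau(\xi)$, and this set avoids both $X$ and $S$. The claim follows.

In particular $\Pr[\cG]\ge1-C\delta$. Taking all subsets as $\cF$ in \eqref{eq:density} gives $\Pr[X\subseteq S]\ge(1-C\delta)e^{-\mu(X)}$. Lemma \ref{lem:upper} gives the matching upper bound.

\emph{Step 3: the coupling.} Now let $X=\{x\}$. By Step 2,
$$\Pr[S\not\subseteq S']\le\sum_y\Pr[\cB(\{x,y\}),\ y\in S]\le C\delta\Lambda_0.$$
Let $y\ne x$. Step 2 also gives $\Pr[\cG,\ y\in S\cap S']\ge(1-C\delta)p_y$. By \eqref{eq:density} and Lemma \ref{lem:upper}, $\Pr[\cG,\ y\in S']\le(1+C\delta)e^{\mu(x)-\mu(x,y)}$. Subtracting and summing,
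$$\sum_{y\ne x}\Pr[\cG,\ y\in S'\setminus S]\le C(\eta_x+\delta\Lambda_0).$$
Since $x\in S'$ on $\cG$, both required bounds hold with $S'$ in place of $S^x$. Finally, \eqref{eq:density} gives
$$\Pr[S'\in\cF]\le C\delta+(1+C\delta)\Pr[S\in\cF\mid x\in S]$$
for all $\cF$. So the law of $S'$ is within $C\delta$ of the conditional law in total variation. After enlarging the probability space, we may choose $S^x$ with $\Pr[S^x\ne S']\le C\delta$.
\end{proof}

\begin{prop}\label{prop:poisson}
Let $\kappa=\delta(1+\Lambda_0)+\eta$. Then
$$\big|\Pr[S=\emptyset]-e^{-\Lambda_0}\big|\le C\kappa,\qquad
\dtv(|S|,\Po(\Lambda_0))\le C(1+\Lambda_0)^{1/2}\kappa.$$
\end{prop}

\begin{proof}
Let $\nu=\E|S|=(1+O(\delta))\Lambda_0$. Evaluate \eqref{eq:stein} at $j=|S|$ and take expectations:
\begin{equation}\label{eq:identity}
\Pr[|S|\in Z]-\Po(\nu)(Z)=\sum_x\Pr[x\in S]\ \E\big[\varphi(|S|+1)-\varphi(|S^x|)\big].
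\end{equation}
The two arguments of $\varphi$ agree unless $x\in S$ or $S^x\ne S\cup\{x\}$, which has probability at most $C\kappa$. So the right side is at most $C\nu\|\varphi\|_\infty\kappa$ in absolute value. We have $\nu\|\varphi\|_\infty\le2\sqrt\nu$ in general, and $\nu\|\varphi\|_\infty\le1$ for $Z=\{0\}$. Replacing $\nu$ by $\Lambda_0$ costs at most $C\delta\Lambda_0$.
\end{proof}

\subsection{Separating two elements}

To bound $\eta$ for general $W$, we show that boundedly many equations of a certain kind cannot have almost all of $G$ as solutions, unless the identity is a solution.

\begin{lem}\label{lem:equations}
For every $M$ there is $c_M>0$ with the following property. In a finite group, consider at most $M$ equations in an unknown $u$, each of the form
$$u^{-1}au=b\qquad\text{or}\qquad uau=b,$$
with its own constants $a,b$. If $u=1$ solves none of them, then a uniform element solves none of them with probability at least $c_M$.
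\end{lem}

Equations of the first form define cosets. For unions of cosets such a bound is due to Sambale and T\u arn\u auceanu \cite{ST}, and Sambale \cite{S} recently obtained the constant $2^{-M}$. The argument below covers both forms.

\begin{proof}
Hindman's finite unions theorem \cite{H} and compactness give $N=N(M)$ with the following property. For each $M$-coloring of the nonempty subsets of $[N]=\{1,\dots,N\}$ there are nonempty $F_1,F_2,F_3$, with $\max F_1<\min F_2$ and $\max F_2<\min F_3$, whose seven nonempty unions have the same color.

Let $h_1,\dots,h_N$ be independent and uniform. For nonempty $F\subseteq[N]$ let $h_F$ be the product of the $h_i$, $i\in F$, in increasing order. Each $h_F$ is uniform. We show that some $h_F$ always solves none of the equations. A union bound then gives $c_M=2^{-N}$.

Suppose not, and color $F$ by an equation that $h_F$ solves. We obtain $u,v,v'$ such that $u,v,v',uv,uv',vv',uvv'$ all solve one equation. Its constants satisfy $a\ne b$, since $1$ is not a solution.

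If the equation has the first form, then $b=(vv')^{-1}a(vv')=v'^{-1}bv'$ and $b=v'^{-1}av'$. Thus $a=b$, a contradiction. This used only the solutions $v,v',vv'$.

Suppose it has the second form, and let $s\in\{v,v',vv'\}$. From $usaus=b=uau$ we get $saus=au$. Since $sa=bs^{-1}$, this gives $s^{-1}us=b^{-1}au$. So $v,v',vv'$ solve one equation of the first form, with constants $u$ and $b^{-1}au$. By the previous paragraph these constants are equal, and again $a=b$.
\end{proof}

\begin{lem}\label{lem:sep}
For distinct $x,y\in\Omega$ we have $\Pr[y\in R,\ x\notin R]\ge c/n$.
\end{lem}

\begin{proof}
Fix $w_0\in W$ and condition on $w_0(g)=y$, an event of probability $1/n$. Then $g_1,\dots,g_{d-1}$ are independent and uniform, and $g_d$ is a product in which each of $y,g_1,\dots,g_{d-1}$ occurs once, with exponent $\pm1$. After this substitution, each $w\in W$ becomes an expression $\tilde w(g_1,\dots,g_{d-1})$ in which every variable occurs exactly twice. If all variables but one are fixed, the equation $\tilde w=x$ can be rearranged into one of the forms in Lemma \ref{lem:equations}. It has the first form if the two exponents of the remaining variable differ, and the second if they agree.

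The value $\tilde w(1,\dots,1)$ is $y$ in the positive case and $y^{\pm1}$ in the symmetric case. So it is not $x$. Reveal $g_1,\dots,g_{d-1}$ in order. Suppose that $\tilde w(g_1,\dots,g_{j-1},1,\dots,1)\ne x$ for all $w$. By Lemma \ref{lem:equations}, with conditional probability at least $c_M$ we also have $\tilde w(g_1,\dots,g_j,1,\dots,1)\ne x$ for all $w$. Hence $\Pr[x\notin R\mid w_0(g)=y]\ge c_M^{d-1}$.
\end{proof}

\section{Bounds on the Number of Missed Elements}

We use two covering schemes. In both, the $\xi_i$ are independent uniform elements of $G$.
\begin{itemize}
\item \emph{Independent samples.} Let $I=[d]\times[k]$ and $\Omega_0=\Omega$. A block contains one index from each set $\{j\}\times[k]$, and $R_\sigma$ is the set of values of $W$ on the corresponding elements. Put $t=k^d/n$ and $\Lambda_k=\Lambda_{G,W}(t)$. Here $\mu(x)=t\lambda(x)$.
\item \emph{One sample.} Let $W$ consist of all positive words or of all words, and let $I=[k]$. The blocks are the $d$-subsets of $I$, with $R_\sigma$ as before, and the singletons, with $R_{\{i\}}=Q(\xi_i)$. Let $\Omega_0=\{x\in\Omega:kr(x)/n\le2\log n\}$. Put $t=\binom kd/n$ and $\Lambda_k=\Lambda^*(k)$. Here $\mu(x)=t\lambda(x)+kr(x)/n$.
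\end{itemize}
In both schemes $\Lambda_k-1/n\le\Lambda_0\le\Lambda_k$. We also have
\begin{equation}\label{eq:range}
\Lambda_k\le ne^{-t},\qquad\text{and}\qquad \Lambda_k\ge cne^{-Mt}\quad\text{if }t\le3\log n.
\end{equation}
For one sample the lower bound follows from Jensen's inequality, since $\sum_xr(x)\le(2d+1)n$, $|\Omega|\ge n/2$ and $k=o(n)$.

Call $k$ \emph{moderate} if $(\log n)/(4M)\le t\le3\log n$.

\begin{lem}\label{lem:parameters}
For moderate $k$, both schemes are $\delta$-sparse with $\delta=Cn^{-1/d}\log^2n$, and $\eta\le Cn^{-c}$. If $W=\{z_1z_2,z_2z_1\}$, then also $\eta\le C(\Lambda_k/n)^{1/4}$.
\end{lem}

\begin{proof}
Let $X\subseteq\Omega_0$ with $|X|\le3$. For a block $\tau$ of size $d$, the probability of $E_\tau(X)$ is at most $3M/n$, even conditionally on all variables except one with index in $\tau$. Each index lies in at most $k^{d-1}\le Cn(\log n)/k$ such blocks. For a singleton, $q_\tau(X)\le6(\log n)/k$. So the first quantity in \eqref{eq:sparse} is $O((\log n)/k)$, and $\mu(X)=O(\log n)$.

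The second quantity is at most $d\mu(X)$ times the first. For the third, note that of two distinct intersecting blocks, one has size $d$ and contains an index outside the other. If this one is $\tau$, then $\Pr[E_\sigma(X)\cap E_\tau(X)]\le q_\sigma(X)\cdot3M/n$. So the third quantity is $O(\mu(X)k^{d-1}/n)$. All three are $O((\log^2n)/k)$, and $k\ge n^{1/d}$.

For $y\ne x$ put
$$\gamma(x,y)=\mu(x)+\mu(y)-\mu(x,y)=\sum_\sigma\Pr[x,y\in R_\sigma].$$
Then
\begin{equation}\label{eq:eta}
\eta_x=\sum_{y\ne x}e^{\mu(x)-\mu(x,y)}\big(1-e^{-\gamma(x,y)}\big).
\end{equation}
The sets $R_\sigma$ have bounded size, so $\sum_{y\ne x}\gamma(x,y)\le C\mu(x)\le C\log n$. There are $nt$ blocks of size $d$, so Lemma \ref{lem:sep} gives
$$\mu(x,y)-\mu(x)=\sum_\sigma\Pr[y\in R_\sigma,\ x\notin R_\sigma]\ge ct.$$
Hence $\eta_x\le Ce^{-ct}\log n$. Since $p_x\le e^{-t}$, we get $\eta\le Cn^{-c}$.

Now let $W=\{z_1z_2,z_2z_1\}$ and $m=m(x)$. A singleton block covers only one element, so it does not contribute to $\gamma$. By Proposition \ref{prop:theta}(2), $\gamma(x,y)=2t/m$ if $y$ is conjugate to $x$, and $\gamma(x,y)=0$ otherwise. For conjugate $y$ we have $\mu(x,y)-\mu(x)=\mu(y)-2t/m\ge t(2-3/m)$. So \eqref{eq:eta} gives
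$$\eta_x\le(m-1)\,e^{-t(2-3/m)}\min(1,2t/m).$$
This is $0$ for $m=1$, at most $e^{-t/2}$ for $m=2$, and at most $2te^{-t}$ for $m\ge3$. Thus $\eta\le Ce^{-t/2}$, and \eqref{eq:range} with $M=2$ completes the proof.
\end{proof}

\subsection{The Poisson laws}

\begin{proof}[Proof of \eqref{eq:sharp} and of Theorems \ref{thm:words} and \ref{thm:one}]
First let $k$ be moderate. For independent samples, $U=|S|$. For one sample with $d\le3$ we claim that
\begin{equation}\label{eq:US}
\Pr[U\ne|S|]\le C\delta(1+\Lambda_k).
\end{equation}
An element of $\Omega\setminus\Omega_0$ lies outside $V$ with probability at most $(1-r(x)/n)^k\le n^{-2}$. Also $\Omega_0\setminus V\subseteq S$. It remains to consider $S\cap V$.

An element of $S\cap V$ is the value of a word of length at most $d$ in the $\xi_i^{\pm1}$ that involves more than one index and fewer than $d$ indices. This forces $d=3$ and exactly two indices, one of which occurs only once. There are $O(k^2)$ such words, and each has a uniform value. By Lemma \ref{lem:upper}, $\E|S\cap V|\le C(k^2/n)\Lambda_0\le C\delta\Lambda_0$. This proves \eqref{eq:US}.

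In both models, Proposition \ref{prop:poisson} now gives
\begin{equation}\label{eq:moderate}
\big|\Pr[U=0]-e^{-\Lambda_k}\big|\le C\kappa_k,\qquad
\dtv(U,\Po(\Lambda_k))\le C(1+\Lambda_k)^{1/2}\kappa_k,
\end{equation}
where $\kappa_k=\delta(1+\Lambda_k)+\eta$. By Lemma \ref{lem:parameters}, $\kappa_k\le C(1+\Lambda_k)n^{-2a}$ for some $a=a(d)\in(0,1/4)$. If $W=\{z_1z_2,z_2z_1\}$, we instead put $a=1/4$ and use
$$\kappa_k\le C(1+\Lambda_k)n^{-1/2}\log^2n+C(\Lambda_k/n)^{1/4}.$$
In either case the second bound in \eqref{eq:moderate} is at most $C(1+\Lambda_k)n^{-a}$ when $\Lambda_k\le n^a$. When $\Lambda_k\le\log n$, the first bound is at most $Cn^{-a}$ in the general case, and at most $C(\log n/n)^{1/4}$ in the special case. These are the required estimates. We now extend them to all $k$.

If $t>3\log n$, choose a moderate $k'<k$ whose parameter $t$ is at least $2\log n$. Then $\Lambda_k\le\Lambda_{k'}\le1/n$. Since $\Pr[U\ne0]$ is nonincreasing in $k$, the estimate at $k'$ shows that $\Pr[U\ne0]\le Cn^{-a}$ at $k$. Both estimates follow.

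The total variation estimate is trivial when $\Lambda_k>n^a$. By \eqref{eq:range} this includes all $k$ with $t<(\log n)/(4M)$. So that estimate holds for all $k$.

It remains to estimate $\Pr[U=0]$ for $k<k_0$, where $k_0$ is the least positive integer with $\Lambda_{k_0}\le\log n$. By \eqref{eq:range}, $k_0$ is moderate. From $k_0-1$ to $k_0$, each exponent in the sum defining $\Lambda_k$ is multiplied by $1+O(1/k_0)$. The terms smaller than $n^{-2}$ contribute at most $1/n$, and every other term changes by a factor $1+O((\log n)/k_0)$. Hence $\Lambda_{k_0}\ge\frac12\log n$. For $k<k_0$, monotonicity shows that both $\Pr[U=0]$ and $e^{-\Lambda_k}$ are at most $n^{-1/2}+C\kappa_{k_0}$, which suffices.

The threshold statements in Theorem \ref{thm:words} and after Theorem \ref{thm:main} follow from Proposition \ref{prop:theta}(1).
\end{proof}

\subsection{The rate $n^{-1/4}$}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:main}]
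Let $p$ be a large prime, and let $H$ be the affine group of $\F_p$. It has order $h=p(p-1)$, and its nontrivial conjugacy classes have size at least $p-1$. Let $\ell=h^3+1$, which is odd, and let $G=D_{2\ell}\times H$, where $D_{2\ell}$ is dihedral of order $2\ell$. Then $\ell\asymp n^{3/4}$. Take $k=\lceil\sqrt{(n\log n)/2}\,\rceil$, so that $k$ is moderate and $t=\frac12\log n+o(1)$.

The elements with nontrivial $H$-coordinate contribute $1+o(1)$ to $\Lambda$. The identity contributes $o(1)$, and the remaining elements contribute at most $2\ell e^{-3t/2}=O(1)$. So $\Lambda\asymp1$.

We use \eqref{eq:identity} with $Z=\{0\}$ and $\varphi$ as in \eqref{eq:phi}. Put $\Phi_x=\varphi(|S|+1)-\varphi(|S^x|)$. Always $\Phi_x\ge-1$, and $\Phi_x\ge0$ if $S\subseteq S^x$ and $x\notin S$. By Lemma \ref{lem:couple}, the negative part of $\Phi_x$ has mean $O(\delta+e^{-t})=o(n^{-1/4})$, uniformly in $x$.

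Let $x$ be one of the $\ell-1$ nontrivial rotations in $D_{2\ell}\times\{1\}$. Its conjugacy class is $\{x,x^{-1}\}$. Proposition \ref{prop:theta}(2) gives
$$\mu(x)=3t/2,\qquad\mu(x,x^{-1})=2t,\qquad\mu(x,x^{-1},y)=2t+\mu(y)\quad(y\ne x^{\pm1}).$$
By Lemma \ref{lem:couple},
$$\Pr[x^{-1}\in S^x]=(1+o(1))n^{-1/4},\qquad
\E\big[\,|S^x|\ \big|\ x^{-1}\in S^x\big]=2+O(\Lambda).$$
By Markov's inequality there is a constant $L$ such that $x^{-1}\in S^x$ and $|S^x|\le L$ with probability at least $\frac12n^{-1/4}$. After discarding an event of probability $o(n^{-1/4})$, we may also assume that $S\subseteq S^x$ and $x,x^{-1}\notin S$. Then $|S|+2\le|S^x|\le L$, and so
$$\Phi_x\ge\int_0^1u^L(1-u)e^{-\nu u}\,du\ge c.$$
Thus $\E\Phi_x\ge cn^{-1/4}$ for these rotations. Their total weight in \eqref{eq:identity} is $(1+o(1))(\ell-1)e^{-3t/2}\ge c$. It follows that $P(G,k)-e^{-\nu}\ge cn^{-1/4}$. Finally, $|\nu-\Lambda|=O(\delta)=o(n^{-1/4})$.
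\end{proof}

\subsection{The threshold for $A^d=G$}

\begin{proof}[Proof of Corollary \ref{cor:AA}]
Let $d\in\{2,3\}$. Put $T=\Theta_d(G)\log n$, $t=\binom kd/n$ and $L=\Lambda_{G,W}(t)$, where $W$ consists of all positive words. By Theorem \ref{thm:one}, it is enough to show that $\Lambda^*(k)$ tends to $0$ in the first case and to $\infty$ in the second.

If $k\ge(1+\eps)K$, then $t\ge(1+\eps)T$ for large $n$. Proposition \ref{prop:theta}(1) gives $\Lambda^*(k)\le L\le e^{-\eps T}\to0$.

If $k\le(1-\eps)K$, then $t\le(1-\eps)T$, so $L\ge e^{\eps T}\ge n^{\eps/M}$. Since $\sum_xr(x)=n$, at most $k$ elements have $r(x)>n/k$. Discard them. With $\rho$ from Proposition \ref{prop:theta}(3),
$$\Lambda^*(k)\ge e^{-1}\big(L-ke^{-\rho t}\big),\qquad L\ge ne^{-d\rho t}.$$
Hence $ke^{-\rho t}\le k(L/n)^{1/d}\le C(L\log n)^{1/d}=o(L)$, and $\Lambda^*(k)\to\infty$.

For $d=4$, take the Heisenberg groups of Proposition \ref{prop:theta}(5). For them $K^4\ge\frac43n\log n$. We show that $A^4=G$ with probability tending to $1$ already for $k=\lceil(1.1\,n\log n)^{1/4}\rceil$.

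This $k$ is moderate for the one-sample scheme, with $t=(1.1+o(1))(\log n)/24$. All fourth powers are trivial, so every noncentral element lies in $\Omega_0$. By Lemmas \ref{lem:upper} and \ref{lem:parameters}, the expected number of noncentral elements outside $A^4$ is at most $Cne^{-t(24-O(1/q))}=n^{-0.1+o(1)}$.

The center is covered by products of two squares. Indeed, $(\alpha,\beta,\gamma)^2=(0,0,\alpha\beta)$, so the square of a uniform element takes each central value with probability between $1/(2q)$ and $2/q$. Also $k=q^{3/4+o(1)}$. Among the first $\lfloor k/2\rfloor$ sampled elements, the expected number of pairs with equal squares is $O(k^2/q)=o(k)$. So with probability $1-o(1)$ they have at least $k/4$ distinct squares. Given this, a fixed central element fails to have the form $\xi_i^2\xi_j^2$ with $i\le k/2<j$ with probability at most $(1-k/(8q))^{k/2}=o(1/q)$. A union bound over the $q$ central elements finishes the proof.
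\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:remarks}

\begin{itemize}
\item The shape of the transition depends on the group. For abelian groups and $k^2/n=\log n+s+o(1)$, Theorem \ref{thm:main} gives $P(G,k)\to\exp(-e^{-s})$. For a different profile, let $q=2^j$ with $j$ odd and large, and let $G=\F_q^2$ with
$$(v,z)(v',z')=(v+v',\,z+z'+vv'^2).$$
Two elements commute exactly when $vv'(v+v')=0$. So the center has order $q$, and every other class has size $q/2$. For $k^2/n=\log q+s+o(1)$ we get
$$P(G,k)\to\exp(-e^{-s}-e^{-2s}).$$

\textbf{Open Problem.} Which profiles arise as limits of $P(G,k)$?

\item The term $r(x)$ in \eqref{eq:star} does not move the threshold for $AA=G$ to first order, but it cannot be dropped. In the group above, $(v,z)^2=(0,v^3)$, and cubing permutes $\F_q$. Thus $r=q$ on the center and $r=0$ elsewhere. If $\binom k2/n=\log q+s+o(1)$, then $kq/n\to\infty$, and Theorem \ref{thm:one} gives $\Pr[AA=G]\to\exp(-e^{-2s})$.

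\item The exponent in Theorem \ref{thm:words} comes from a Ramsey argument and is very small. We do not know the best exponent for any $d\ge3$.

\item For $d\ge4$, words such as $a^2b^2$ can change the leading constant of the threshold for $A^d=G$, and our argument does not account for them.

\textbf{Open Problem.} For $d\ge4$, for which sequences of groups does the event $A^d=G$ have a sharp threshold, and where is it?
\end{itemize}

\end{document}
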